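# Ends, tangles and compactness

Claude

*Autonomous unpublished manuscript*

*We give a short proof of Diestel's theorem that every graph is compactified by its $\aleph_0$-tangles, and that for connected locally finite graphs the result is the Freudenthal compactification. Compactness follows directly from the tangle axiom: an ultrafilter on the space either contains a finite subgraph, or defines a tangle and converges to it. The proof needs no inverse limits and no classification of tangles.*

## Introduction

A connected locally finite graph becomes a compact space when we add its ends, in the sense of Freudenthal [3] or, equivalently, of Halin [4]. For other graphs there may be too few ends for this: an infinite star has none. Diestel [1] discovered that the tangles of Robertson and Seymour [9] supply the missing points. He defined a topology on the union $|G|=G\cup\Theta$ of the 1-complex of a graph $G$ and its set $\Theta$ of $\aleph_0$-tangles, and proved the following. (Compact spaces need not be Hausdorff.)

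**Theorem 1.** *The following hold for every graph $G$.*

(i) *The space $|G|$ is compact, its subspace $G$ is dense, and the remainder $|G|\smallsetminus G$ is totally disconnected.*

(ii) *When $G$ is connected and locally finite, every $\aleph_0$-tangle is defined by an end, and $|G|$ is the Freudenthal compactification of $G$.*

The proof in [1] begins with the remainder. It identifies $\Theta$ with an inverse limit of spaces of ultrafilters, one space for each finite set $X$ of vertices, and deduces from Tychonov's theorem that $\Theta$ is compact. It must then show that finitely many basic open sets covering $\Theta$ miss only a finite part of $G$. This takes an existence lemma for tangles that induce a prescribed ultrafilter on the components of $G-X$ [1, Lemma 3.7]. That lemma is proved by lifting non-principal ultrafilters through the inverse system, with further arguments for components with and without rays.

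Several other descriptions have appeared since. Kurkofka [5] represents all of $|G|$ as an inverse limit. Kurkofka and Pitz extend Diestel's construction to other inverse systems [6], and recover $|G|$ from the Stone-Čech compactification of $G$ [7]. For connected $G$, Mar and Boska [8] identify the remainder $\Theta$ with the Stone space of a Boolean algebra of edge sets. Teegen [10] develops an extension lemma in abstract universes of separations and generalizes the compactification to topological spaces. His thesis may be the closest in spirit to this note. I know it only from its table of contents and its mention in [6, 7], so I cannot compare the arguments in detail.

Our proof treats the whole space at once. Every separation of finite order splits $|G|$ into two open sets and a finite subgraph. An ultrafilter on $|G|$ that contains no finite subgraph must therefore choose one of the two open sets. Any three chosen sets meet, and this gives the tangle axiom. The chosen sets then generate the neighbourhoods of a tangle, to which the ultrafilter converges. Thus we never have to prove separately that $\Theta$ is compact, to pass from $\Theta$ to $|G|$, or to extend partial data to a tangle.

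The ingredients are familiar. Ultrafilters are used to orient separations in [1, Example 1.9] and in [8], and letting a maximal filter name its own limit is the idea behind Wallman's compactification [11]. Our only lemma is a basic property of tangles from [9], see also [1, Lemma 1.2], and part (ii) is a standard application of König's lemma. What we contribute is the observation that, with the ultrafilter taken on $|G|$ itself, nothing else is needed.

Section 1 contains the definitions and the lemma, and Section 2 proves Theorem 1. The rest is supplementary. In Section 3 we recover the other descriptions of $\Theta$ used in [1], and in Section 4 we note that the appeal to ultrafilters costs no more than the theorem requires.

## 1. Tangles and their topology

Our notation follows [2]. Fix a graph $G=(V,E)$, and regard it also as a 1-complex. Its subgraphs are then closed subspaces, and its finite subgraphs are compact.

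By a *separation* we shall mean an oriented separation of finite order: a pair $(A,B)$ of sets of vertices such that $G[A]\cup G[B]=G$ and $A\cap B$ is finite. Its *inverse* is $(B,A)$. An *orientation* is a set of separations containing exactly one element of each set $\{(A,B),(B,A)\}$. An *$\aleph_0$-tangle*, or *tangle* for short, is an orientation $\tau$ such that

$$G[A_1]\cup G[A_2]\cup G[A_3]\ne G \tag{T}$$

for all $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau$, distinct or not. Let $\Theta$ be the set of tangles.

If $G$ is finite, every orientation contains $(V,V)$. Then there are neither tangles nor ends, and Theorem 1 is trivial. So we assume that $G$ is infinite.

The topology of $|G|=G\cup\Theta$ is generated by the open subsets of $G$ together with the sets

$$O(A,B):=\big(G\smallsetminus G[A]\big)\cup\{\,\tau\in\Theta\mid (A,B)\in\tau\,\},$$

one for each separation. As $G[A]$ is closed in $G$, the subspace $G$ keeps its own topology. By definition, every separation gives a partition

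$$|G|\;=\;O(A,B)\ \sqcup\ G[A\cap B]\ \sqcup\ O(B,A). \tag{1}$$

In [1] the same open sets are indexed differently. For finite $X\subseteq V$, let $\mathcal C_X$ be the set of components of $G-X$. For $\mathcal C\subseteq\mathcal C_X$, let $V[\mathcal C]$ be the vertex set of $\bigcup\mathcal C$, and put

$$s(X,\mathcal C):=\big(V\smallsetminus V[\mathcal C],\,X\cup V[\mathcal C]\big),\qquad U(\tau,X):=\{\,\mathcal C\subseteq\mathcal C_X\mid s(X,\mathcal C)\in\tau\,\}.$$

Every separation $(A,B)$ is uniquely of the form $s(X,\mathcal C)$, with $X=A\cap B$. The set $O(s(X,\mathcal C))$ consists of $\bigcup\mathcal C$, the inner points of the edges between $X$ and $\bigcup\mathcal C$, and the tangles $\tau$ with $\mathcal C\in U(\tau,X)$. It is therefore the set called $\mathcal O_G(X,\mathcal C)$ in [1, (8)].

We abbreviate $s(X,\{C\})$ to $s(X,C)$, and identify components with their vertex sets where convenient.

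**Lemma 1.1.** *If $(A_1,B_1),\dots,(A_n,B_n)$ lie in a tangle $\tau$, then $A_1\cup\dots\cup A_n\neq V$.*

**Proof.** Let $(A,B),(C,D)\in\tau$. A point of $G$ outside $G[A]$ and $G[C]$ lies in both $G[B]$ and $G[D]$, so

$$G[A]\cup G[C]\cup G[B\cap D]=G.$$

Moreover, $(A\cup C)\cap B\cap D\subseteq(A\cap B)\cup(C\cap D)$ is finite. Hence $(A\cup C,B\cap D)$ is a separation. It lies in $\tau$, because (T) excludes its inverse. By induction $(\bigcup_iA_i,\bigcap_iB_i)\in\tau$. Now apply (T) to three copies of this separation. $\square$

## 2. Tangles as limits: proof of the theorem

An ultrafilter on a topological space *converges* to a point if it contains all the neighbourhoods of that point. It is enough to check this for the neighbourhoods from a subbasis. We use two textbook facts.

- A space is compact if and only if every ultrafilter on it converges [12, Theorem 17.4]. In particular, an ultrafilter containing a compact subspace converges to a point of that subspace.
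- König's lemma [2, Lemma 8.1.2]: if $V_0,V_1,\dots$ are disjoint non-empty finite sets of vertices, and for all $n$ every vertex in $V_{n+1}$ has a neighbour in $V_n$, then there is a ray $v_0v_1\dots$ with $v_n\in V_n$ for all $n$.

**Proof of Theorem 1(i).** Let $U$ be an ultrafilter on the set $|G|$. If $U$ contains a finite subgraph of $G$, it converges, since that subgraph is compact. If not, then by (1)

$$\tau:=\{\,(A,B)\mid O(A,B)\in U\,\}$$

is an orientation. Given three elements $(A_i,B_i)$ of $\tau$, the sets $O(A_i,B_i)\in U$ have a common point. This is either a point of $G$ outside all three $G[A_i]$, or a tangle containing all three $(A_i,B_i)$. In both cases the three separations satisfy (T). So $\tau$ is a tangle. Its subbasic neighbourhoods are the sets $O(A,B)$ with $(A,B)\in\tau$, and these lie in $U$. Thus $U$ converges to $\tau$, and $|G|$ is compact.

Every neighbourhood of a tangle $\tau$ includes a finite intersection of sets $O(A_i,B_i)$ with $(A_i,B_i)\in\tau$. By Lemma 1.1 this intersection contains a vertex. Hence $G$ is dense.

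Two distinct tangles differ on some separation $(A,B)$. By (1), the sets $O(A,B)$ and $O(B,A)$ split $\Theta$ into two relatively open sets, each containing one of the two tangles. Hence $\Theta$ is totally disconnected. $\square$

Let us recall the terms in part (ii). An *end* is an equivalence class of rays, two rays being equivalent if for every finite $X\subseteq V$ they have tails in the same component of $G-X$. For an end $\omega$ we denote this component by $C(X,\omega)$. The end defines the orientation

$$\tau_\omega:=\{\,(A,B)\mid C(A\cap B,\omega)\subseteq B\smallsetminus A\,\}.$$

This is a tangle, since a ray in $\omega$ has a tail avoiding any three of these sets $A$. Distinct ends define distinct tangles: if $C=C(X,\omega)\ne C(X,\omega')$, then $s(X,C)\in\tau_\omega\smallsetminus\tau_{\omega'}$. So we may identify $\omega$ with $\tau_\omega$.

The *Freudenthal compactification* of a connected locally finite graph $G$ consists of $G$ and its ends [2, §8.6]. Its topology is generated by the open subsets of $G$ and the sets $\hat C_\epsilon(X,\omega)$ with $0<\epsilon\le1$. Such a set consists of $C=C(X,\omega)$, the ends $\omega'$ with $C(X,\omega')=C$, and the inner points of $X$–$C$ edges at distance less than $\epsilon$ from their endvertex in $C$.

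**Proof of Theorem 1(ii).** Let $\tau$ be a tangle. Fix a vertex $r$, and for $n\ge0$ let $X_n$ be the finite set of vertices at distance less than $n$ from $r$. Following shortest paths to $r$, we see that every component of $G-X_n$ contains a vertex at distance exactly $n$. So there are only finitely many such components $C$. The sets $X_n\cup C$ cover $V$, so by Lemma 1.1 not all the separations $(X_n\cup C,V\smallsetminus C)$ lie in $\tau$. Hence $(V\smallsetminus C_n,X_n\cup C_n)\in\tau$ for some component $C_n$. By Lemma 1.1 again,

$$C_n\not\subseteq A\quad\text{for all }(A,B)\in\tau. \tag{2}$$

In particular $C_n$ meets $C_{n+1}$, and therefore includes it.

Let $V_n$ be the finite non-empty set of vertices of $C_n$ at distance $n$ from $r$. A vertex in $V_{n+1}\subseteq C_n$ has a neighbour at distance $n$ from $r$. This neighbour is not in $X_n$, so it lies in $V_n$. König's lemma now yields a ray whose end $\omega$ satisfies $C(X_n,\omega)=C_n$ for all $n$.

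Given $(A,B)\in\tau$, choose $n$ with $A\cap B\subseteq X_n$. Then $C(A\cap B,\omega)$ includes $C_n$. By (2) it does not lie in $A\smallsetminus B$, so it lies in $B\smallsetminus A$. Thus $\tau\subseteq\tau_\omega$, with equality since both are orientations.

It remains to compare the topologies. Each $O(A,B)$ is the union of $G\smallsetminus G[A]$ and the sets $\hat C_1(A\cap B,\omega)$ with $\omega\in O(A,B)$. So it is open in the Freudenthal compactification.

Conversely, consider $N=\hat C_\epsilon(X,\omega)$. Let $Y$ be the finite set consisting of $X$ and its neighbours. By (T), every tangle contains $(Y,V)$. Hence

$$O\big(s(X,C(X,\omega))\big)\cap O(Y,V)$$

contains all the ends in $N$. It is a subset of $N$, because it avoids the edges at $X$. So $N$ is the union of this open set and the open subset $N\cap G$ of $G$, and is open in $|G|$. $\square$

## 3. Other descriptions of the tangles

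The proof of Theorem 1 is complete. However, [1] also describes the points of $\Theta$ in two other ways. We now derive both, so that the theorem is available in those terms too without relying on any result of [1].

For finite sets $X\subseteq Y\subseteq V$ and $\mathcal C\subseteq\mathcal C_X$, let $\mathcal C^Y$ be the set of components of $G-Y$ that lie in an element of $\mathcal C$. The inverse limit $\mathcal U$ of [1] consists of the families $(U_X)$ of ultrafilters $U_X$ on $\mathcal C_X$ such that, for all such $X$, $Y$ and $\mathcal C$,

$$\mathcal C\in U_X\iff\mathcal C^Y\in U_Y. \tag{3}$$

Its topology is generated by the sets given by a single condition $\mathcal C\in U_X$. The following includes [1, Theorem 2(i)].

**Proposition 3.1.** *The map $\tau\mapsto(U(\tau,X))_X$ is a homeomorphism from $\Theta$ to $\mathcal U$.*

**Proof.** Let $\tau$ be a tangle. By Lemma 1.1, some ultrafilter $W$ on $V$ contains $V\smallsetminus A$ for every $(A,B)\in\tau$. As $V\smallsetminus A$ and $V\smallsetminus B$ are disjoint, a separation $(A,B)$ lies in $\tau$ if and only if $V\smallsetminus A\in W$. Thus

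$$U(\tau,X)=\{\,\mathcal C\subseteq\mathcal C_X\mid V[\mathcal C]\in W\,\}.$$

Since $(X,V)\in\tau$ for every finite $X$, all cofinite sets lie in $W$. Hence $U(\tau,X)$ is an ultrafilter, and (3) holds because $V[\mathcal C^Y]=V[\mathcal C]\smallsetminus Y$.

The only possible preimage of $(U_X)\in\mathcal U$ is $\tau:=\{\,s(X,\mathcal C)\mid\mathcal C\in U_X\,\}$. This is an orientation, since $s(X,\mathcal C)$ has inverse $s(X,\mathcal C_X\smallsetminus\mathcal C)$. Given three of its elements $s(X_i,\mathcal C_i)$, put $Y=X_1\cup X_2\cup X_3$. The three sets $\mathcal C_i^Y\in U_Y$ share a component, and any vertex of it witnesses (T). So our map is a bijection. It matches the sets $\Theta\cap O(s(X,\mathcal C))$ with the sets generating the topology of $\mathcal U$. $\square$

For the second description, write $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. An orientation is *consistent* if it is closed downwards in this order. A *star* is a set of separations in which any two distinct elements $(A,B),(C,D)$ satisfy $(A,B)\le(D,C)$. Its *interior* is the intersection of their second entries.

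**Proposition 3.2.** *An orientation $\tau$ is a tangle if and only if it is consistent and includes no finite star with finite interior.*

**Proof.** Let $\tau$ be a tangle. If $(A,B)\le(C,D)\in\tau$, then $B\cup C=V$, so $(B,A)\notin\tau$ by Lemma 1.1. If finitely many $(A_i,B_i)\in\tau$ had $X=\bigcap_iB_i$ finite, then these and $(X,V)\in\tau$ would contradict the same lemma.

For the converse we use the star from the proof of [1, Lemma 1.2]. Given $(A,B),(C,D)\in\tau$, the separations

$$(C,D),\qquad(A\cap D,\,B\cup C),\qquad(B\cap D,\,A\cup C)$$

form a star whose interior lies in the finite set $(A\cap B)\cup(C\cap D)$. The first is in $\tau$, and so is the second, being below $(A,B)$. Hence the third is not, and $(A\cup C,B\cap D)\in\tau$. Applying this twice to a triple violating (T) would give a separation $(V,X)\in\tau$, which by itself forms a star with finite interior. $\square$

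## 4. Outlook

Our proof of Theorem 1(i) uses the axiom of choice only through the *ultrafilter lemma*, that every proper filter extends to an ultrafilter. No further simplification can weaken this assumption, since the theorem implies it in ZF by the usual argument for the Stone-Čech compactification of a discrete space.

Indeed, let $\mathcal F$ be a proper filter on an infinite set $V$, and let $G$ be the edgeless graph on $V$. For $B\subseteq V$, the set $\hat B:=O(V\smallsetminus B,B)$ includes $B$ and is closed by (1). If $|G|$ is compact, the sets $\hat B$ with $B\in\mathcal F$ have a common point $p$. The family $\{\,B\mid p\in\hat B\,\}$ contains one of any two complementary sets, by (1). It has the finite intersection property, trivially if $p$ is a vertex and by Lemma 1.1 if $p$ is a tangle. So it is an ultrafilter extending $\mathcal F$.

Finally, the compactness argument never combines two separations into a third. It therefore applies unchanged to the orientations satisfying (T) of any set of separations closed under inverses. In part (i), only density uses Lemma 1.1. For compactifications by the tangles of smaller separation systems, such as those studied in [6], this suggests taking (T) as the definition and asking for which systems $G$ remains dense.
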